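\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\btrig}{\widetilde{\mathbf{B}}^{\dagger}_{\mathrm{rig}}}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\dtilde}{\widetilde{\mathrm{D}}}
\newcommand{\dr}{_{\mathrm{dR}}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
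\numberwithin{equation}{section}

\title{Resolutions of $B$-pairs and almost $\mathbf{C}_p$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80; 11S20; 11S25; 14F30}
\keywords{$p$-adic Hodge theory; almost $\mathbf{C}_p$-representations; $B$-pairs; $(\varphi,\Gamma)$-modules; slopes}

\begin{document}

\begin{abstract}
We give a short proof of Berger's theorem on the two almost $\Cp$-representations attached to a $(\phi,\Gamma)$-module. The almost isomorphisms, the dimensions and the heights are read off from a single exact sequence of $B$-pairs.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\Qp$, with absolute Galois group $G_K$, and let $\bdr^+$, $\bdr$ and $\be=\bcris^{\phi=1}$ be Fontaine's rings. A $B$-pair $W=(W_e,W\dr^+)$ consists of a finite free $\be$-module $W_e$ with a continuous semilinear action of $G_K$, and a $G_K$-stable $\bdr^+$-lattice $W\dr^+$ in $W\dr=\bdr\otimes_{\be}W_e$. For instance, a $p$-adic representation $V$ gives the $B$-pair $\ul V=(\be\otimes V,\bdr^+\otimes V)$, and a $B$-pair $W$ gives the $B$-pairs $t^jW=(W_e,t^jW\dr^+)$ for $j\in\ZZ$. Berger's equivalence $W\mapsto\dfont(W)$ with $(\phi,\Gamma)$-modules over the Robba ring \cite{Ber08} carries Kedlaya's theory of slopes over to $B$-pairs. In particular, $W$ is an extension of a $B$-pair $W_{>0}$ with slopes $>0$ by a $B$-pair $W_{\leq0}$ with slopes $\leq 0$, whose ranks and degrees are those of $\dfont(W)_{>0}$ and $\dfont(W)_{\leq0}$.

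A Banach representation $X$ of $G_K$ is an almost $\Cp$-representation if there is an isomorphism $X/V_1\simeq\Cp^d/V_2$, where $V_1$ and $V_2$ are subrepresentations of finite dimension over $\Qp$. Its dimension is $d$ and its height is $\dim V_1-\dim V_2$; Fontaine showed in \cite{Fon03} that these integers depend only on $X$. This article is about the spaces
\[ X^0(W)=W_e\cap W\dr^+ \quad\text{and}\quad X^1(W)=W\dr/(W_e+W\dr^+), \]
and its purpose is to give a simpler proof of the main result of \cite{Ber09}.

\begin{thmA}[Berger]
For every $B$-pair $W$:
\begin{enumerate}
\item $X^0(W)$ is an almost $\Cp$-representation of dimension $-\deg W_{\leq0}$ and height $\rk W_{\leq0}$;
\item $X^1(W)$ is an almost $\Cp$-representation of dimension $\deg W_{>0}$ and height $-\rk W_{>0}$.
\end{enumerate}
\end{thmA}

Berger first treats isoclinic objects, using their classification and exact sequences due to Colmez, and then argues by induction on the number of slopes. He needs two deep results of \cite{Fon03}. The first is that almost $\Cp$-representations form an abelian category on which dimension and height are additive, which rests on the theory of Banach--Colmez spaces \cite{Col02}. The second is that their extensions are almost split. Fontaine's later treatment \cite{Fon20}, in terms of the Fargues--Fontaine curve, is also built on \cite{Fon03}.

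We use neither result, nor the curve. Instead we construct isomorphisms $X^i(W)/V_1\simeq\Cp^d/V_2$ with the required invariants, starting from the following statement.

\begin{thmB}
If $W$ is a $B$-pair with slopes $\geq0$, then there is an exact sequence
\[ 0\to W\to\ul V\to t^{-1}\ul U\to0, \]
where $V$ is a $p$-adic representation and $U$ is a Hodge--Tate representation of dimension $\deg W$.
\end{thmB}

This sequence shows that $X^1(W)$ is almost isomorphic to $\Cp\otimes U(-1)$, and its dual shows that $X^0(W^*)$ is almost isomorphic to $\Cp\otimes U^*$. All the slopes are handled at once, so that no extension of one almost $\Cp$-representation by another has to be split. It only remains to compare $\Cp(m)$ with $\Cp$, and the same construction in rank one does this. Besides the formalism of slopes, which the statement of Theorem A already requires, the proof uses only the fundamental exact sequence and the classical theorems of Tate and Sen on Galois cohomology.

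Theorem B refines a result of Kedlaya \cite[Proposition A.4]{Ked09}, who embeds $W$ in some $\ul V$ by repeatedly forming an extension with an object of rank $1$ and degree $-1$, following an idea of Liu \cite{Liu08}. This induction is Kedlaya's, and so is Lemma \ref{nonsplit} below. He obtains the extensions from Liu's Euler characteristic formula and duality for $(\phi,\Gamma)$-modules. We obtain them directly from Tate's theorems, with the help of an auxiliary isoclinic object; this device also goes back to \cite{Liu08}. Berger quotes Kedlaya's result in \cite{Ber09}, but only in order to identify $X^1(W)$ with the cokernel of $1-\phi$. In the absence of a Galois action, resolutions of the same shape are used by Fargues and Scholze \cite[\S II.3]{FS21} to study Banach--Colmez spaces. The point of this article is that Kedlaya's quotient $\ul V/W$ can be taken of the form $t^{-1}\ul U$ with $U$ Hodge--Tate, and that Theorem A then follows without the theory of \cite{Fon03}.

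The results that we quote are stated in \S\ref{recall}. Theorem B is proved in \S\ref{resol} and Theorem A in \S\ref{almost}. A short appendix recovers the description of $X^0(W)$ and $X^1(W)$ in terms of $1-\phi$, which is the remaining assertion of \cite[Th\'eor\`eme 3.1]{Ber09}.

\section{Reminders and complements on $B$-pairs}\label{recall}

We write $\chi$ for the cyclotomic character, $W(\delta)$ for the twist of $W$ by a character $\delta:G_K\to\Qp^\times$, and $W(n)$ for $W(\chi^n)$. ``Almost all $n$'' means all but finitely many $n\in\ZZ$. A sequence of $B$-pairs is exact if both of its components are. Since $\be$ is a B\'ezout domain, the componentwise kernel and image of a morphism are $B$-pairs. Sub-$B$-pairs are not assumed to be saturated.

We use the following standard properties of slopes. They are proved for $\phi$-modules in \cite{Ked08} (see also \cite[\S1.2]{Ber08}), and pass to $B$-pairs through the exact tensor equivalence of \cite[Th\'eor\`eme 2.2.7]{Ber08}; see \cite[\S6]{Ked09}.
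\begin{itemize}
\item[(S1)] Every $B$-pair has a unique filtration whose successive quotients are isoclinic $B$-pairs of strictly increasing slopes. The degree $\deg W=\deg(\det W)$ is an integer, is additive in exact sequences, and equals $s\cdot\rk W$ if $W$ is isoclinic of slope $s$.
\item[(S2)] The functor $V\mapsto\ul V$ is an equivalence onto the category of \'etale $B$-pairs, that is, those which are isoclinic of slope $0$. An extension of \'etale $B$-pairs is \'etale.
\item[(S3)] If $W$ and $W'$ are isoclinic of slopes $s$ and $s'$, then $W\otimes W'$, $W^*$ and $t^jW$ are isoclinic of slopes $s+s'$, $-s$ and $s+j$. If $s<s'$, then $\Hom(W,W')=0$.
\item[(S4)] Let $N\subset W$ be a sub-$B$-pair. If $W$ has slopes $\geq s$, then $\deg N\geq s\cdot\rk N$. If $N$ and $W$ have the same rank and the same degree, then $N=W$.
\end{itemize}

We give $W\dr$ its usual topology, as the locally convex inductive limit of the Fr\'echet spaces $t^{-j}W\dr^+$. Then $X^0(W)$ has the subspace topology and $X^1(W)$ the quotient topology. The fundamental exact sequence is the union, for $j\geq0$, of the exact sequences of Banach spaces
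\[ 0\to\Qp\to\be\cap t^{-j}\bdr^+\to t^{-j}\bdr^+/\bdr^+\to0. \]
Fix a continuous linear form $\lambda:\bdr\to\Qp$ with $\lambda(1)=1$, and let $\sigma(x)$ be the unique element of $\be\cap\ker\lambda$ which is congruent to $x\in\bdr$ modulo $\bdr^+$. By the open mapping theorem, the $\Qp$-linear map $\sigma:\bdr\to\be$ is continuous.

The spaces $X^0(W)$ and $X^1(W)$ are the cohomology groups of the complex
\[ C(W)=[W_e\oplus W\dr^+\to W\dr],\qquad(x,y)\mapsto x-y. \]
Following Nakamura \cite[\S2]{Nak09}, let $H^i(W)$ be the continuous cohomology of $G_K$ with coefficients in this complex. A short exact sequence of $B$-pairs splits as a sequence of topological modules in each component, so it gives a long exact sequence for the $H^i$. The differential of $C(\ul V)$ has kernel $V$ and has the continuous section $(\sigma,\sigma-1)$, so that $X^0(\ul V)=V$, $X^1(\ul V)=0$ and $H^i(\ul V)=H^i(G_K,V)$.

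As usual, $H^0(W\otimes T^*)=\Hom(T,W)$, and $H^1(W\otimes T^*)$ classifies the extensions $0\to W\to W'\to T\to0$. We need this only for $T$ of rank one, and by twisting we may take $T=\ul{\Qp}$. A $1$-cocycle is then a triple $(a,b,x)$ with $a\in Z^1(G_K,W_e)$, $b\in Z^1(G_K,W\dr^+)$, $x\in W\dr$ and $a_g-b_g=(g-1)x$. It defines $W'=(W_e\oplus\be e,\ W\dr^+\oplus\bdr^+(e-x))$ with $g(e)=e+a_g$, and this extension splits if and only if the triple is a coboundary.

Finally, we need two classical theorems.
\begin{itemize}
\item[(T1)] If $V$ is a $p$-adic representation, then $\dim H^1(G_K,V)\geq[K:\Qp]\dim V$, and $H^2(G_K,V)$ is dual to $\Hom_{G_K}(V,\Qp(1))$. This follows from Tate's Euler characteristic formula and local duality \cite[\S II.5]{Ser94}.
\item[(T2)] If $M$ is a finite-dimensional semilinear $\Cp$-representation, then $H^1(G_K,M(n))=0$ for almost all $n$, namely whenever $-n$ is not a Sen weight of $M$. In particular $H^1(G_K,\Cp(n))=0$ for $n\neq0$. See \cite{Tat67,Sen80}.
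\end{itemize}

\begin{lemm}\label{twist}
Let $W\subset\ul V$ be a sub-$B$-pair with $W_e=\be\otimes V$. For almost all $n$, we have $H^2(W(n))=0$ and, if $V\neq0$, $H^1(W(n))\neq0$.
\end{lemm}

\begin{proof}
The complex $C(\ul V)/C(W)$ is the $\bdr^+$-module of finite length $M=(\bdr^+\otimes V)/W\dr^+$, placed in degree $0$. Continuous cochains lift along a surjection of Fr\'echet spaces, so we have an exact sequence
\[ H^1(W(n))\to H^1(G_K,V(n))\to H^1(G_K,M(n))\to H^2(W(n))\to H^2(G_K,V(n)). \]
For almost all $n$, the third term is zero by (T2) applied to the $t^iM/t^{i+1}M$, and the fifth is zero by (T1). If $V\neq0$, the second is nonzero by (T1).
\end{proof}

\section{Resolution of the $B$-pairs with nonnegative slopes}\label{resol}

In this section we prove Theorem B. We lower the degree of $W$ one unit at a time while keeping the slopes $\geq0$, by means of the following criterion (compare \cite[Lemma A.2]{Ked09}).

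\begin{lemm}\label{nonsplit}
Let $0\to W\to W'\to T\to0$ be exact, where $W$ has slopes $\geq0$ and $T$ has rank $1$ and degree $-1$. If the extension $W'/W_{\leq0}$ of $T$ by $W_{>0}$ is not split, then $W'$ has slopes $\geq0$.
\end{lemm}

\begin{proof}
Otherwise $W'$ has a sub-$B$-pair of degree $\leq-1$. Its intersection with $W_{\leq0}$ has degree $\geq0$, so its image $N$ in $W'/W_{\leq0}$ has degree $\leq-1$. Let $N_1\subset W_{>0}$ and $N_2\subset T$ be the kernel and the image of $N\to T$. By (S4), $\deg N_1\geq0$ with equality only if $N_1=0$, and $\deg N_2\geq-1$ with equality only if $N_2=T$. Hence $N\to T$ is an isomorphism, and the extension splits.
\end{proof}

The next lemma allows us to use Lemma \ref{twist} when the slopes are not integers.

\begin{lemm}\label{partner}
For every $h\geq1$, there is a direct sum $S$ of $h$ unramified characters and a $B$-pair $E\supset\ul S$, with $E_e=\be\otimes S$, which is isoclinic of slope $-1/h$.
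\end{lemm}

\begin{proof}
Let $\eta:G_K\to\Zp^\times$ be an unramified character of infinite order. Like every unramified character, it has a period: there is a nonzero $\omega\in\widehat{\mathbf{Q}}_p^{\mathrm{nr}}\subset\bdr^+$ with $g(\omega)=\eta(g)\omega$. The powers of $\omega$ are eigenvectors for distinct characters, so they are linearly independent over $\Qp$. Let $S$ have a basis $e_1,\dots,e_h$ with $g(e_i)=\eta(g)^{-i}e_i$. The vector $v=\sum\omega^i\otimes e_i$ is fixed by $G_K$, so
\[ E=(\be\otimes S,\ \bdr^+\otimes S+\bdr^+\cdot t^{-1}v) \]
is a $B$-pair. It has rank $h$, and it has degree $-1$ because $\det E=t^{-1}\det\ul S$.

Suppose that $E$ is not isoclinic. As degrees are integers, the last quotient $F$ of its slope filtration has slope $\geq0$. The map $\ul S\to F$ is surjective on the $\be$-components, hence nonzero. By (S3) and (S2), we therefore have $F=\ul{S'}$, and the map comes from a nonzero $\Qp$-linear map $f:S\to S'$. The image of $t^{-1}v$ lies in $\bdr^+\otimes S'$, so $\sum\omega^i\otimes f(e_i)=0$ in $\Cp\otimes S'$. This forces $f=0$, a contradiction.
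\end{proof}

\begin{prop}\label{step}
Let $W$ have slopes $\geq0$ and degree $>0$. For almost all $n$, there is a character $\delta$ with $\Cp(\delta)\simeq\Cp(n)$ and an exact sequence
\[ 0\to W\to W'\to t^{-1}\ul{\Qp}(\delta)\to0 \]
in which $W'$ has slopes $\geq0$.
\end{prop}

\begin{proof}
Let $Q\neq0$ be the first step of the slope filtration of $W_{>0}$, write its slope as $a/h$ with $a,h\geq1$, and take $S$ and $E$ as in Lemma \ref{partner}. The $B$-pair $Q\otimes E^{\otimes a}$ is \'etale. It contains, with the same $\be$-component,
\[ tQ\otimes\ul S^{\otimes a}=\bigoplus\nolimits_j tQ(\eta_j), \]
where the $\eta_j$ are finitely many unramified characters. Apply Lemma \ref{twist} to this inclusion, and also to the inclusion of each $tW_{\leq0}(\eta_j)$ in the \'etale $B$-pair $W_{\leq0}(\eta_j)$. For almost all $n$, we obtain an index $j$ such that
\[ H^1(Q\otimes T^*)\neq0\quad\text{and}\quad H^2(W_{\leq0}\otimes T^*)=0, \]
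where $T=t^{-1}\ul{\Qp}(\delta)$ and $\delta=\eta_j^{-1}\chi^n$. Since $\eta_j$ is unramified, $\Cp(\delta)\simeq\Cp(n)$. Now consider the maps
\[ H^1(Q\otimes T^*)\longrightarrow H^1(W_{>0}\otimes T^*)\longleftarrow H^1(W\otimes T^*). \]
The left one is injective, because $\Hom(T,W_{>0}/Q)=0$ by (S3). The right one is surjective, because $H^2(W_{\leq0}\otimes T^*)=0$. Some class in $H^1(W\otimes T^*)$ thus has a nonzero image in the middle group, and Lemma \ref{nonsplit} applies to the corresponding extension.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $d=\deg W$. Apply Proposition \ref{step} $d$ times in succession, choosing pairwise distinct integers $n_1,\dots,n_d$. Each step lowers the degree by $1$, so we end with a $B$-pair containing $W$ which has slopes $\geq0$ and degree $0$. It is \'etale, hence of the form $\ul V$.

The $B$-pair $t(\ul V/W)$ is a successive extension of $\ul{\Qp}(\delta_1),\dots,\ul{\Qp}(\delta_d)$, where $\Cp(\delta_i)\simeq\Cp(n_i)$. By (S2) it is of the form $\ul U$ with $\dim U=d$, and $\Cp\otimes U$ is a successive extension of the $\Cp(n_i)$. As the $n_i$ are distinct, (T2) gives $\Cp\otimes U\simeq\bigoplus_i\Cp(n_i)$.
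\end{proof}

\section{The almost $\Cp$-representations $X^0(W)$ and $X^1(W)$}\label{almost}

We now deduce Theorem A. Let $X$ be a Hausdorff locally convex $\Qp$-vector space with a continuous linear action of $G_K$. We say that $X$ has \emph{type $(d,h)$} if there is an equivariant topological isomorphism $X/V_1\simeq\Cp^d/V_2$, where $V_1$ and $V_2$ are finite-dimensional subrepresentations and $\dim V_1-\dim V_2=h$. Such an $X$ is a Banach space, since $V_1$ has a topological complement. It is therefore an almost $\Cp$-representation of dimension $d$ and height $h$.

If $V\subset X$ is a finite-dimensional subrepresentation, then
\begin{equation}\label{shift}
X\text{ has type }(d,h)\iff X/V\text{ has type }(d,h-\dim V).
\end{equation}
Indeed, we can always arrange that $V_1\supset V$: replace $V_1$ by $V_1+V$ and enlarge $V_2$ correspondingly, which does not change $\dim V_1-\dim V_2$.

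For any $p$-adic representation $U$, the fundamental exact sequence gives continuous equivariant bijections
\begin{equation}\label{basic}
X^0(t^{-1}\ul U)/U\xrightarrow{\ \sim\ }\Cp\otimes U(-1)
\quad\text{and}\quad
(\Cp\otimes U)/U\xrightarrow{\ \sim\ }X^1(t\ul U),
\end{equation}
and shows that $X^0(t\ul U)=0$. The inverse bijections are induced by $\sigma$ and $1-\sigma$ respectively, so they are continuous as well.

\begin{lemm}\label{connect}
If $0\to W'\to\ul V\xrightarrow{\pi}W''\to0$ is an exact sequence of $B$-pairs, then $X^0(W')=\ker(\pi:V\to X^0(W''))$ and $X^1(W'')=0$, and there is an equivariant topological isomorphism
\[ X^0(W'')/\pi(V)\simeq X^1(W'). \]
\end{lemm}

\begin{proof}
Since $X^0(\ul V)=V$ and $X^1(\ul V)=0$, the snake lemma gives everything except the continuity of the isomorphism and of its inverse. Let $s_e$ and $s^+$ be a $\be$-linear and a $\bdr^+$-linear section of the two components of $\pi$. They extend to $\bdr$-linear, hence continuous, maps on $W''\dr$, and the connecting map is induced by $s_e-s^+$. Its inverse is induced by the continuous map which sends $y\in W'\dr\subset\bdr\otimes V$ to $\pi(\sigma y)=\pi(\sigma y-y)\in X^0(W'')$.
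\end{proof}

\begin{lemm}\label{hodgetate}
If $U$ is a Hodge--Tate representation of dimension $d$, then $X^0(t^{-1}\ul U)$ has type $(d,d)$ and $X^1(t\ul U)$ has type $(d,-d)$.
\end{lemm}

\begin{proof}
Types add up in direct sums, so by \eqref{shift} and \eqref{basic} it suffices to show that $\Cp(m)$ has type $(1,0)$ for every $m\in\ZZ$. By Lemma \ref{twist}, there is an $n$ such that $H^1(t^2\ul{\Qp}(k-n))\neq0$ for both $k=0$ and $k=m$. For these two values of $k$, there is thus a nonsplit extension of $T=t^{-1}\ul{\Qp}(n)$ by $t\ul{\Qp}(k)$. It has degree $0$, and has slopes $\geq0$ by Lemma \ref{nonsplit}, so it is of the form $\ul{V_k}$ with $\dim V_k=2$. By Lemma \ref{connect} and \eqref{basic}, $V_k$ injects into $X^0(T)$ and
\[ X^0(T)/V_k\simeq\Cp(k)/\Qp(k). \]
By \eqref{shift}, the case $k=0$ shows that $X^0(T)$ has type $(1,1)$, and the case $k=m$ then shows that $\Cp(m)$ has type $(1,0)$.
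\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose first that $W$ has slopes $>0$, rank $r$ and degree $d$. Theorem B gives an exact sequence
\[ 0\to W\to\ul V\to t^{-1}\ul U\to0, \]
with $U$ Hodge--Tate, $\dim U=d$ and $\dim V=r+d$. The space $V'=X^0(W)\subset V$ is a $p$-adic representation, and the natural morphism $\ul{V'}\to W$ is zero by (S3), so $X^0(W)=0$. By Lemma \ref{connect},
\[ X^1(W)\simeq X^0(t^{-1}\ul U)/V, \]
and this has type $(d,-r)$ by Lemma \ref{hodgetate} and \eqref{shift}.

Suppose next that $W$ has slopes $\leq0$, rank $r$ and degree $-d$. Applying Theorem B to $W^*$ and dualizing, we get an exact sequence
\[ 0\to t\ul U\to\ul V\to W\to0, \]
again with $U$ Hodge--Tate, $\dim U=d$ and $\dim V=r+d$. By Lemma \ref{connect}, $X^1(W)=0$, the space $V$ injects into $X^0(W)$, and
\[ X^0(W)/V\simeq X^1(t\ul U). \]
Hence $X^0(W)$ has type $(d,r)$ by Lemma \ref{hodgetate} and \eqref{shift}.

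For a general $W$, we now know that $X^0(W_{>0})=0$ and $X^1(W_{\leq0})=0$. By the snake lemma, the maps $X^0(W_{\leq0})\to X^0(W)$ and $X^1(W)\to X^1(W_{>0})$ are bijective. They are homeomorphisms, because the first two spaces are topological subspaces of $W\dr$ and the last two are topological quotients of it. The theorem therefore follows from the two cases above.
\end{proof}

\begin{rema}
Taking $W=t\ul V$, or $W=t^a\ul{\Qp}$ with $a\geq1$, we find that $\Cp\otimes V$ has type $(\dim V,0)$ for every $p$-adic representation $V$, and that $\bdr^+/t^a$ has type $(a,0)$. These results of \cite{Fon03} are among the ingredients of \cite{Ber09}; here they are consequences.
\end{rema}

\appendix

\section{The kernel and the cokernel of $1-\phi$}

Let $\dtilde(W)$ be the extension of scalars of $\dfont(W)$ to the ring $\btrig$. We recall what we need about it from \cite{Ber08}. The operator $1-\phi$ on $\btrig[1/t]$ is surjective, with kernel $\be$ (\emph{loc.\ cit.}, 1.1.6 and 1.1.7). An element $y$ of $M(W)=\btrig[1/t]\otimes_{\be}W_e$ has localizations $\iota_n(y)\in W\dr$ for $n\gg0$, which satisfy $\iota_{n+1}(\phi y)=\iota_n(y)$, and $\iota_n(y)=y$ if $y\in W_e$. By construction (\emph{loc.\ cit.}, \S2.2), the exact functor $\dtilde$ is given by
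\[ \dtilde(W)=\{y\in M(W)\ :\ \iota_n(y)\in W\dr^+\text{ for all }n\gg0\}. \]
The map $\iota$ in the proof below is the one described in a remark of \cite[\S3]{Ber09}.

\begin{prop}
There are natural $G_K$-equivariant isomorphisms $\dtilde(W)^{\phi=1}\simeq X^0(W)$ and $\dtilde(W)/(1-\phi)\simeq X^1(W)$.
\end{prop}

\begin{proof}
Put $Y(W)=(M(W)/\dtilde(W))^{\phi=1}$. Since $1-\phi$ is surjective on $M(W)$, and hence on $M(W)/\dtilde(W)$, the snake lemma shows that the functor $Y$ is exact and gives an exact sequence
\[ 0\to\dtilde(W)^{\phi=1}\to W_e\to Y(W)\to\dtilde(W)/(1-\phi)\to0. \]
If $y\in M(W)$ represents an element of $Y(W)$, then $\iota_{n+1}(y)-\iota_n(y)=\iota_{n+1}((1-\phi)y)$ lies in $W\dr^+$ for $n\gg0$. The eventual value of $\iota_n(y)$ modulo $W\dr^+$ defines a natural equivariant map $\iota:Y(W)\to W\dr/W\dr^+$. It is compatible with the maps from $W_e$, and it is injective by the description of $\dtilde(W)$. It remains to show that its cokernel $Z(W)$ is zero.

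The functor $Z$ is exact, being the cokernel of an injection between exact functors. As $Z(W)$ is a quotient of $X^1(W)$, it vanishes if $W$ has slopes $\leq0$, and in particular if $W$ is \'etale. By Theorem B, it then vanishes if $W$ has slopes $\geq0$. For any $W$, we thus have $Z(W_{\leq0})=Z(W_{>0})=0$, and so $Z(W)=0$.
\end{proof}

\end{document}
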